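\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\sO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\kb}{\overline{\Bbbk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Homgr}{\operatorname{Hom}_{\mathrm{gr}}}
\newcommand{\Endgr}{\operatorname{End}_{\mathrm{gr}}}
\newcommand{\Autt}{\operatorname{Aut}^{\otimes}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\HVB}{\operatorname{HVB}}
\newcommand{\HVBG}{\operatorname{HVB}_{\mathrm{gr}}}
\newcommand{\Vect}{\operatorname{Vect}_{\Bbbk}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\omegagr}{\omega_{\mathrm{gr}}}
\newcommand{\wo}{\widetilde{\omega}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmsans}{Theorem}
\newtheorem{lem}[thm]{Lemma}
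\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ej}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Tannaka Duality for affine extensions]{A short proof of Tannaka Duality for affine extensions of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rittatore, del \'Angel and Ferrer Santos extended Tannaka Duality to
extensions of an abelian variety $A$ by arbitrary affine group schemes.
We give a short proof of their Reconstruction and Recognition Theorems,
over any field and without finiteness assumptions on the groups.
Restriction to the fiber over $0\in A$ maps the tensor automorphisms of
the forgetful functor to a classical torsor over $A$, and we invert this
map by an explicit formula. The proof needs neither the structure theory
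of quasi-compact group schemes nor a reduction to groups of finite type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A duality theorem of Tannaka type answers two questions about a class of
groups and their representations.

\emph{Reconstruction:} is a group determined by its representations,
together with the functor that forgets the action?

\emph{Recognition:} which categories with a forgetful functor come from
a group in the class?

For affine group schemes over a field $\Bbbk$ the answers go back to
Saavedra \cite{Saa}; we use them in the form given by Deligne and Milne.
Here $\Vect$ and $\Rep(H)$ denote the categories of finite dimensional
vector spaces and $H$--modules. As in \cite{DM}, tensor categories and
tensor functors are symmetric monoidal.

\begin{thmsans}[Affine Tannaka Duality, {\cite[Prop.~2.8, Thm.~2.11]{DM}}]\

\noindent (1) An affine group scheme $H$ represents the functor of tensor
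automorphisms of the forgetful functor $\Rep(H)\to\Vect$.

\noindent (2) Let $\mathcal D$ be a rigid abelian tensor category with
$\End(\mathbb I)=\Bbbk$, and $\wo:\mathcal D\to\Vect$ an exact, faithful,
$\Bbbk$--linear tensor functor. Then $H=\Autt(\wo)$ is an affine group
scheme, and $\wo$ induces a tensor equivalence $\mathcal D\to\Rep(H)$.
\end{thmsans}

Vector spaces do not suffice for non-affine groups, since an abelian
variety acts trivially on all of them. For an extension
$\cS:1\to H\to G\to A\to 0$ of an abelian variety by an affine group
scheme, Rittatore, del \'Angel and Ferrer Santos \cite{RAF} let $G$ act
instead on homogeneous vector bundles over $A$. They allow \emph{graded}
morphisms of bundles, which cover a translation of $A$; the translation
is the \emph{degree} of the morphism. This gives a category $\Rep(\cS)$,
enriched over schemes, with a forgetful functor $\omegagr$ to the
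category $\HVBG(A)$ of homogeneous bundles and graded morphisms. Their
main result \cite[Theorems 4.6 and 5.1]{RAF} is the following; the
definitions are recalled in Section \ref{sect:rep}, and the hypotheses
are compared with theirs in Remark \ref{rem:compare}.

\begin{thmsans}[Tannaka Duality for affine extensions]\

\noindent (1) Reconstruction. For every affine extension $\cS$, the
natural map $G\to\Autt(\omegagr)$ is an isomorphism of groups over $A$.

\noindent (2) Recognition. Let $\omega:\cC\to\HVBG(A)$ be an enriched
functor that embeds the hom-objects as subbundles. Assume that the degree
zero part $\cC_0$ of $\cC$ is a rigid abelian tensor category, and that
$\omega|_{\cC_0}$ is a tensor functor whose fiber over $0$ is exact. Then
$\Autt(\omega)$ is an affine extension of $A$, and $\omega$ identifies
$\cC$ with its category of representations.
\end{thmsans}

The proof in \cite{RAF} starts from Perrin's theory of quasi-compact
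group schemes \cite{Per}. It derives a Rosenlicht decomposition for affine
extensions, and from it an approximation by extensions of finite type. It
treats these through the representability of graded automorphism groups
and a Chevalley-type lemma on stabilizers of line subbundles, and then
compares two filtered limits. Affine Tannaka Duality and faithfully flat
descent are also used.

Of these tools we keep only the last two. Let $P\to A$ be the torsor whose
points over $a$ are the tensor isomorphisms from the fiber of $\omega$
over $0$ to its fiber over $a$. Restriction to the fiber over $0$ is a map
\[
r:\Autt(\omega)\longrightarrow P .
\]
It is injective, because a nonzero section of a homogeneous bundle has no
zeros. This already gives Reconstruction, since the composite $G\to P$ is
a morphism of $H$--torsors. It is also surjective: a point $p$ of $P$ over
$a$ extends from the fiber over $0$ to the fiber over $x$ by the formula
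\[
\lambda_x=u_a\circ p\circ u_0^{-1},
\]
where $u$ is any automorphism of degree $x$ in $\cC$. Thus
$\Autt(\omega)$ is a scheme, affine and faithfully flat over $A$, and
Recognition follows. In \cite[\S 5]{RAF}, the surjectivity of
$\Autt(\omega)\to A$ is referred back to the case $\cC=\Rep(\cS)$, where
the group $G$ provides it. The formula proves it when no group is given.

Several ingredients are known, and we prove them so that the whole
argument is in view. The torsor $P$ is due to Saavedra and Nori
(\cite{Saa}, \cite[\S 2]{Nori}; see also \cite[Thm.~3.2]{DM}). Lemma
\ref{lem:sections} and Corollary \ref{cor:rigid} also follow from the
classification of homogeneous bundles by Miyanishi and Mukai
\cite{Miy,Muk}. Lemmas \ref{lem:homgr}, \ref{lem:descent} and
\ref{lem:equivariant} appear in \cite[\S 3]{RAF}, and the first of them
goes back to Brambila-Paz and Rittatore \cite{BR}. The closest precedent
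for our method is a result of C.~and F.~Sancho de Salas \cite{SS}: they
make a pointed, translation invariant torsor under a \emph{commutative}
affine group into a group, by identifying it with a group of lifts of
translations. Brion \cite{Bri} describes homogeneous bundles by means of
a universal affine extension, again relying on Perrin's theory. We do not
use that description, and recover it in Example \ref{ej:universal}.

Section \ref{sect:ext} recalls the torsor, and Section \ref{sect:rep}
contains the facts on bundles and representations. The two halves of the
duality are proved in Sections \ref{sect:reconstruction} and
\ref{sect:recognition}. No result of \cite{RAF} is used. Its later
sections on Hopf sheaves concern a separate equivalence and are not
discussed here.

\section{Affine extensions and torsors}\label{sect:ext}

\subsection{Extensions of an abelian variety}\

We fix an arbitrary field $\Bbbk$, with algebraic closure $\kb$, and an
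abelian variety $A$ over $\Bbbk$, with sum $m:A\times A\to A$. Schemes are
over $\Bbbk$ and categories are essentially small. Vector bundles have
finite rank and are identified with their sheaves of sections. A subbundle
is locally a direct summand.

\begin{defn}
An \emph{affine extension} $\cS$ of $A$ is an affine, faithfully flat
morphism of group schemes $q:G\to A$. Its kernel $H$ is an affine group
scheme. A \emph{morphism} of affine extensions is a morphism of group
schemes commuting with the projections to $A$.
\end{defn}

Torsors are taken in the fpqc topology. Right multiplication makes $q$ an
$H$--torsor. An equivariant morphism between two $H$--torsors over the
same base is an isomorphism, as one sees after trivializing both.

\subsection{The torsor of a tensor functor}\

\begin{prop}[Saavedra, Nori]\label{prop:torsor}
Let $H$ be an affine group scheme and $\eta$ an exact $\Bbbk$--linear
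tensor functor from $\Rep(H)$ to vector bundles on a scheme $S$. For an
$S$--scheme $T$, let $P(T)$ be the set of isomorphisms of tensor functors
$\bigl(p_V:V\otimes\sO_T\to\eta(V)_T\bigr)_V$. Then $P$ is represented by
a scheme, affine and faithfully flat over $S$. It is an $H$--torsor for
the action $(ph)_V=p_V\circ h$.
\end{prop}

\begin{proof}
Every $H$--module is the union of its finite dimensional submodules. So
$\eta$ extends by filtered colimits to a tensor functor from all
$H$--modules to flat quasi-coherent sheaves. Let $R=\sO(H)$ be the regular
representation, with counit $\varepsilon$. Then $B=\eta(R)$ is a flat
commutative $\sO_S$--algebra. In the exact sequence
$0\to\sO_S\to B\to\eta(R/\Bbbk)\to 0$ the last term is flat. Hence the
fibers of $B$ are nonzero, and $B$ is faithfully flat.

The coaction $\delta_V:V\to V\otimes R$ is $H$--linear when $H$ acts on
the target through $R$ alone. The formulas
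\[
\beta=(\varepsilon\otimes\id)\circ\theta_R,\qquad
\theta_V=(\id_V\otimes\beta)\circ\eta(\delta_V)
\]
relate natural transformations $\theta_V:\eta(V)_T\to V\otimes\sO_T$ and
$\sO_T$--linear maps $\beta:B_T\to\sO_T$. They are inverse to each other,
by naturality with respect to $\delta_V$ and the counit identities. If
$\theta$ is a morphism of tensor functors, naturality with respect to the
product and the unit of $R$ shows that $\beta$ is an algebra morphism. The
converse holds because $\delta_{V\otimes W}$ is $\delta_V\otimes\delta_W$
followed by the product of $R$, and $\delta_\Bbbk$ is the unit of $R$. A
morphism of tensor functors between rigid categories is invertible
\cite[Prop.~1.13]{DM}. Therefore $\Spec B$ represents $P$, through
$p=\theta^{-1}$. Finally, two points of $P(T)$ differ by a unique element
of $H(T)$, by affine Tannaka Duality.
\end{proof}

\section{Representations of affine extensions on homogeneous bundles}
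\label{sect:rep}

\subsection{Homogeneous bundles and graded morphisms}\

\begin{nota}
Let $E$ be a vector bundle on $A$ and $T$ a scheme. We write $E_T$ for the
pullback of $E$ to $A\times T$. For $x\in A(T)$, we write $t_x$ for the
translation of $A\times T$ by $x$, and $E_x=x^*E$ for the fiber over $x$,
which is a vector bundle on $T$. Base changes along $T'\to T$ are left out
of the notation. By flat base change,
\begin{equation}\label{eqn:bc}
\Hom(E_T,F_T)=\Hom(E,F)\otimes_\Bbbk\sO(T).
\end{equation}
\end{nota}

\begin{defn}
(1) A vector bundle $E$ on $A$ is \emph{homogeneous} if
$E_{\kb}\cong t_a^*E_{\kb}$ for all $a\in A(\kb)$. These bundles, with the
usual morphisms, form the category $\HVB_0(A)$. It is stable under direct
sums, tensor products, duals and exterior powers.

\noindent (2) A \emph{graded morphism} $f:E\to F$ over $T$ consists of a
point $a\in A(T)$, its \emph{degree}, and a morphism $f:E_T\to t_a^*F_T$.
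Graded morphisms form a functor $\Homgr(E,F)$ over $A$; we put
$\Endgr(E)=\Homgr(E,E)$. Homogeneous bundles, with these hom-objects, form
the category $\HVBG(A)$.
\end{defn}

Equivalently, $f$ is a family of linear maps $f_x:E_x\to F_{x+a}$,
compatible with base change, where $x$ runs over the points of $A$ with
values in $T$--schemes. Composition is given by $(gf)_x=g_{x+a}f_x$, so
degrees add. Graded morphisms of the \emph{same} degree have a tensor
product, $(f\otimes g)_x=f_x\otimes g_x$. Since $A$ is proper, the
invertibility of $f$ is an open condition on $T$.

\begin{lem}\label{lem:sections}
A nonzero global section of a homogeneous bundle has no zeros.
\end{lem}

\begin{proof}
We may assume $\Bbbk=\kb$. Consider first a homogeneous line bundle $L$.
The bundle $m^*L\otimes p_1^*L^{-1}\otimes p_2^*L^{-1}$ is trivial on
$\{0\}\times A$ and on each $A\times\{a\}$, so it is trivial by the seesaw
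theorem \cite[\S 5]{Mum}. Pulling back by $x\mapsto(x,-x)$ gives
$L\otimes(-1)^*L\cong\sO_A$. If $s$ is a nonzero section of $L$, then
$s\otimes(-1)^*s$ is a nonzero constant, so $s$ has no zeros.

For a general $E$, let $E'\subset E$ be the subsheaf generated by the
global sections. Every isomorphism $E\cong t_a^*E$ carries $E'$ onto
$t_a^*E'$. Hence the nonempty open set where $E/E'$ is locally free is
translation invariant, and $E'$ is a homogeneous subbundle. Given
$x\in A(\Bbbk)$, choose global sections $s_1,\dots,s_n$ that form a basis
of $E'_x\subset E_x$. By the first case, $s_1\wedge\dots\wedge s_n$ has no
zeros as a section of $\det E'$. So the $s_i$ trivialize $E'$, and every
global section of $E$ is a combination of them with constant coefficients.
If it vanishes at $x$, it is zero.
\end{proof}

\begin{cor}\label{cor:rigid}
(1) Let $f,g$ be graded automorphisms of a homogeneous bundle $E$ over
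$T$, of the same degree. If $f_0=g_0$, then $f=g$.

\noindent (2) A morphism in $\HVB_0(A)$ has constant rank. In particular,
its kernel and image are subbundles, and a complex in $\HVB_0(A)$ whose
fiber over $0$ is exact is an exact sequence of sheaves.
\end{cor}

\begin{proof}
(1) By Lemma \ref{lem:sections} for $E^\vee\otimes E$, the map
$\End(E)\to\End(E_0)$ is injective. It stays injective after tensoring
with $\sO(T)$. By \eqref{eqn:bc}, the degree zero morphism $g^{-1}f$ is
the identity.

\noindent (2) Apply Lemma \ref{lem:sections} to the exterior powers of the
morphism.
\end{proof}

\begin{lem}\label{lem:homgr}
If $E$ and $F$ are homogeneous, then $\Homgr(E,F)\to A$ is a homogeneous
vector bundle.
\end{lem}

\begin{proof}
The points over $a:T\to A$ are the sections of the base change by $a$ of
the bundle $p_1^*E^\vee\otimes m^*F$ on $p_2:A\times A\to A$. Since $p_2$
is proper and flat, there is, locally on $A$, a map of vector bundles
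$K^0\to K^1$ whose kernel after any base change is this module of sections
(the Grothendieck complex, \cite[\S 5]{Mum}). At each $a\in A(\kb)$ the
kernel has dimension $\dim\Hom(E,F)$. As $A$ is reduced, the kernel is a
subbundle of $K^0$, compatible with base change, and it represents
$\Homgr(E,F)$. Composition with a graded automorphism of $F$ of degree
$a\in A(\kb)$ identifies this bundle with its pullback by $t_a$.
\end{proof}

\begin{lem}\label{lem:units}
Let $E$ be homogeneous, and let $M\subset\Endgr(E)$ be a subbundle that
contains $\id_E$ and is stable under composition. Let $U\subset M$ be the
open subscheme of graded automorphisms of $E$. Then $U$ is stable under
inversion, and $U\to A$ is smooth and surjective.
\end{lem}

\begin{proof}
If $u\in U(T)$ has degree $x$, composition with $u$ is a linear map
$M_{-x}\to M_0$ of bundles on $T$. They have the same rank and the map is
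injective on all fibers, so it is bijective. The preimage of $\id_E$ is
$u^{-1}$.

Being open in a vector bundle, $U$ is smooth over $A$. Its image $W$ is
open and nonempty, and $W(\kb)$ is stable under addition. For
$a\in A(\kb)$, the open subsets $W_{\kb}$ and $a-W_{\kb}$ of the
irreducible variety $A_{\kb}$ meet. Hence $a\in W(\kb)$, and $W=A$.
\end{proof}

\subsection{The representations of an extension}\

Let $\cS$ be an affine extension $q:G\to A$, with kernel $H$.

\begin{defn}
A \emph{representation} of $\cS$ is a homogeneous bundle $E$ with an
action of $G$ in which each $g\in G(T)$ acts by a graded automorphism
$\rho_E(g)$ of degree $q(g)$. A graded morphism $f:E\to F$ over $T$ is
\emph{equivariant} if $\rho_F(g)f=f\rho_E(g)$ for all $T'\to T$ and
$g\in G(T')$. Representations and equivariant graded morphisms form the
category $\Rep(\cS)$, with forgetful functor
$\omegagr:\Rep(\cS)\to\HVBG(A)$. Keeping only the morphisms of degree zero
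over $\Bbbk$, we get a tensor category $\Rep_0(\cS)$ and a tensor functor
$\omega_0:\Rep_0(\cS)\to\HVB_0(A)$.
\end{defn}

\begin{lem}\label{lem:descent}
The functor $E\mapsto E_0$ is a tensor equivalence
$\Rep_0(\cS)\to\Rep(H)$.
\end{lem}

\begin{proof}
For $V\in\Rep(H)$, the rule $(gh,v)\sim(g,hv)$ is a descent datum on
$G\times V$ along $q$. By fpqc descent \cite[Exp.~VIII, \S 1]{SGA1}, it
defines a vector bundle $E_V$ on $A$ with fiber $V$ over $0$. Left
translations of $G$ and $H$--linear maps respect these data, so they
descend too. For a representation $E$, the isomorphism
$G\times E_0\to q^*E$, $(g,v)\mapsto gv$, descends to a natural
equivariant isomorphism $E_{E_0}\cong E$.

It remains to see that $E_V$ is homogeneous. For $a\in A(\kb)$, the
isomorphisms $(E_V)_{\kb}\to t_a^*(E_V)_{\kb}$ form an open subscheme of
an affine space over $\kb$. It is nonempty, because $a$ lifts to $G$ over
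some field extension. Hence it has a $\kb$--point.
\end{proof}

\begin{lem}\label{lem:equivariant}
For representations $E$ and $F$, the equivariant graded morphisms form a
homogeneous subbundle of $N=\Homgr(E,F)$.
\end{lem}

\begin{proof}
The action $g\cdot f=\rho_F(g)f\rho_E(g)^{-1}$ of $G$ on $N$ is linear and
preserves degrees. By \eqref{eqn:bc}, it is given by an element
\[
\id+\sum_{i=1}^n\psi_i\otimes c_i\in\End(N)\otimes_\Bbbk\sO(G),
\]
where we may take the $c_i$ linearly independent over $\Bbbk$. A point
$f\in N(T)$, with $T$ affine, is equivariant if and only if it is fixed by
the universal point of $G$ over $T\times G$. This means that
$\sum\psi_i(f)\otimes c_i=0$, that is, $\psi_i(f)=0$ for all $i$. So the
equivariant morphisms form the kernel of $(\psi_i):N\to N^{\oplus n}$,
which is a subbundle by Corollary \ref{cor:rigid}(2).

Lemma \ref{lem:units} now applies to the equivariant graded endomorphisms
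of $F$, and gives an equivariant automorphism of each degree
$a\in A(\kb)$. Composing with it shows that our subbundle is homogeneous.
\end{proof}

\subsection{Tensor automorphisms and restriction to the origin}
\label{subsect:r}\

\begin{defn}\label{defn:pair}
A \emph{tannakian pair over $A$} is a category $\cC$ enriched over
$\Bbbk$--schemes, with an enriched functor $\omega:\cC\to\HVBG(A)$, such
that:
\begin{itemize}
\item[(T1)] $\omega$ identifies each $\Hom_{\cC}(X,Y)$ with a subbundle of
$\Homgr(\omega X,\omega Y)$;
\item[(T2)] the category $\cC_0$, with the same objects and with the
$\Bbbk$--points of degree zero as morphisms, is a rigid abelian tensor
category, and the restriction $\omega_0:\cC_0\to\HVB_0(A)$ is a tensor
functor;
\item[(T3)] the functor $\wo:\cC_0\to\Vect$, $X\mapsto(\omega X)_0$, is
exact.
\end{itemize}
The tensor structures in (T2) are part of the data. We regard morphisms of
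$\cC$ as graded morphisms of bundles.
\end{defn}

By Lemmas \ref{lem:descent} and \ref{lem:equivariant},
$(\Rep(\cS),\omegagr)$ is a tannakian pair.

\begin{defn}\label{defn:aut}
A $T$--point of the group functor $\Autt(\omega)$ consists of $a\in A(T)$
and a family $\lambda=(\lambda_X)_{X\in\cC}$ of graded automorphisms of
the bundles $\omega X$ over $T$, all of degree $a$, such that:
\begin{itemize}
\item[(i)] $f\lambda_X=\lambda_Yf$ for all $T'\to T$ and
$f\in\Hom_{\cC}(X,Y)(T')$;
\item[(ii)] $\lambda_{X\otimes Y}=\lambda_X\otimes\lambda_Y$, and
$\lambda_{\mathbb I}$ is the canonical isomorphism
$\sO_{A\times T}\to t_a^*\sO_{A\times T}$.
\end{itemize}
The degree is a homomorphism $\Autt(\omega)\to A$. We denote its kernel by
$\Autt_0(\omega)$.
\end{defn}

Let $(\cC,\omega)$ be a tannakian pair. By (T1), $\cC_0$ is
$\Bbbk$--linear and $\omega_0$ is linear and faithful. In particular
$\End_{\cC_0}(\mathbb I)=\Bbbk$, as it is a nonzero subspace of
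$\End(\sO_A)$. By (T3) and Corollary \ref{cor:rigid}(2), $\omega_0$ is
exact and $\wo$ is faithful. Affine Tannaka Duality therefore gives
\[
\cC_0\cong\Rep(H_{\cC}),\qquad H_{\cC}=\Autt(\wo).
\]
Applying Proposition \ref{prop:torsor} to $\omega_0$, we obtain an
$H_{\cC}$--torsor $P\to A$, affine and faithfully flat. Its points over
$a\in A(T)$ are the families of isomorphisms
\[
p_X:(\omega X)_0\longrightarrow(\omega X)_a
\]
of bundles on $T$ that are natural on $\cC_0$ and compatible with $\otimes$
and $\mathbb I$. Its fiber over $0$ is $H_{\cC}$. We thus have a morphism
of functors over $A$,
\begin{equation}\label{eqn:r}
r:\Autt(\omega)\longrightarrow P,\qquad r(\lambda)_X=(\lambda_X)_0 .
\end{equation}
By Corollary \ref{cor:rigid}(1), \emph{$r$ is injective} on $T$--points for
every $T$.

\section{Reconstructing an affine extension}\label{sect:reconstruction}

\begin{thm}[Reconstruction]\label{thm:reconstruction}
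Let $\cS:1\to H\to G\to A\to 0$ be an affine extension. Then
\[
\varphi:G\longrightarrow\Autt(\omegagr),\qquad
\varphi(g)=\bigl(\rho_E(g)\bigr)_E,
\]
is an isomorphism of group functors over $A$. It restricts to an
isomorphism $H\cong\Autt_0(\omegagr)=\Autt(\omega_0)$.

Consequently, two affine extensions $\cS,\cS'$ of $A$ are isomorphic if and
only if there is an equivalence $\Rep(\cS)\to\Rep(\cS')$ that is a tensor
functor in degree zero and commutes with the forgetful functors, including
their tensor structures.
\end{thm}

\begin{proof}
Take $\cC=\Rep(\cS)$. By Lemma \ref{lem:descent} and affine Tannaka
Duality, $H_{\cC}=H$. The map $r\varphi:G\to P$ is a morphism over $A$, and
it is $H$--equivariant, because $\rho_E(gh)_0=\rho_E(g)_0\,\rho_E(h)_0$. As
a morphism of $H$--torsors, it is an isomorphism. Since $r$ is injective,
$\varphi$ is an isomorphism too. It preserves degrees, so it maps $H$ onto
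$\Autt_0(\omegagr)$.

A tensor automorphism of $\omega_0$ over $T$ acts on the fibers over $0$
as some $h\in H(T)$. By Corollary \ref{cor:rigid}(1), it equals
$\varphi(h)$. Hence $\Autt(\omega_0)=\Autt_0(\omegagr)$.

Finally, an equivalence $\Phi$ as in the statement gives an isomorphism
$\lambda\mapsto(\lambda_{\Phi E})_E$ over $A$ between the two groups of
tensor automorphisms, so $\cS'\cong\cS$. The converse follows by transport
of structure.
\end{proof}

\section{Recognizing the categories of representations}
\label{sect:recognition}

In this section $(\cC,\omega)$ is any tannakian pair over $A$, and $P$ is
the torsor of \S\ref{subsect:r}.

\begin{prop}\label{prop:main}
The restriction map $r:\Autt(\omega)\to P$ is an isomorphism.
\end{prop}

\begin{proof}
We know that $r$ is injective. Let $p\in P(T)$ lie over $a\in A(T)$; we
construct a preimage. All points below have values in $T$--schemes.

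For $X\in\cC$, let $U_X\subset\Hom_{\cC}(X,X)$ be the open subscheme of
automorphisms. By (T1) and Lemma \ref{lem:units}, it is stable under
inversion and $U_X\to A$ is an fppf covering. For a point $u$ of $U_X$ of
degree $x$, define the isomorphism
\[
\ell_X(u)=u_a\,p_X\,u_0^{-1}:(\omega X)_x\longrightarrow(\omega X)_{x+a}.
\]
Let $f$ be a point of $\Hom_{\cC}(X,Y)$ of degree $b$, and $v$ a point of
$U_Y$ of degree $x+b$. We claim that
\begin{equation}\label{eqn:key}
f_{x+a}\,\ell_X(u)=\ell_Y(v)\,f_x .
\end{equation}
Indeed, $w=v^{-1}fu$ is a point of $\Hom_{\cC}(X,Y)$ of degree zero. By
(T1), it is a linear combination of morphisms of $\cC_0$, with functions on
the parameter scheme as coefficients. Hence $w_a\,p_X=p_Y\,w_0$. Evaluating
$fu=vw$ on the fibers over $a$ and over $0$, we get
\[
f_{x+a}\,u_a\,p_X\,u_0^{-1}
=v_a\,w_a\,p_X\,u_0^{-1}
=v_a\,p_Y\,w_0\,u_0^{-1}
=v_a\,p_Y\,v_0^{-1}\,f_x ,
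\]
which is \eqref{eqn:key}.

With $f=\id_X$, \eqref{eqn:key} says that $\ell_X(u)$ depends only on the
degree of $u$. So, for the universal point $u$, the isomorphism $\ell_X(u)$
descends along the covering $U_X\times T\to A\times T$. The result is an
isomorphism $\lambda_X:(\omega X)_T\to t_a^*(\omega X)_T$ such that
$(\lambda_X)_x=\ell_X(u)$ whenever $u$ has degree $x$. Taking $u=\id_X$
gives $(\lambda_X)_0=p_X$.

For arbitrary $f$ and $x$, points $u$ and $v$ as above exist fppf locally.
Thus \eqref{eqn:key} is condition (i) of Definition \ref{defn:aut}. As for
(ii), the graded automorphisms $\lambda_{X\otimes Y}$ and
$\lambda_X\otimes\lambda_Y$ both have degree $a$, and they agree over $0$
because $p_{X\otimes Y}=p_X\otimes p_Y$. By Corollary \ref{cor:rigid}(1)
they are equal. The same argument applies to $\lambda_{\mathbb I}$. Hence
$\lambda\in\Autt(\omega)(T)$ and $r(\lambda)=p$.
\end{proof}

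\begin{thm}[Recognition]\label{thm:recognition}
Let $(\cC,\omega)$ be a tannakian pair over $A$. Then the degree map
$\Autt(\omega)\to A$ is an affine extension $\cS_{\cC}$. There is an
equivalence of enriched categories $\Phi:\cC\to\Rep(\cS_{\cC})$ with
$\omegagr\Phi=\omega$. It restricts to a tensor equivalence
$\cC_0\to\Rep_0(\cS_{\cC})$ that commutes with the tensor functors to
$\HVB_0(A)$.

Conversely, $(\Rep(\cS),\omegagr)$ is a tannakian pair for every affine
extension $\cS$ of $A$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:main}, the group functor $\Autt(\omega)$ is
represented by $P$, which is affine and faithfully flat over $A$. So it is
an affine extension. In degree zero $r$ is a homomorphism, and it
identifies the kernel of this extension with $H_{\cC}$.

Let $\Phi X$ be the bundle $\omega X$, on which $\lambda$ acts by
$\lambda_X$. By Definition \ref{defn:aut}, the morphisms of $\cC$ are
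equivariant, and $\Phi$ is a tensor functor in degree zero, with the tensor
structure of $\omega_0$. The composite
\[
\cC_0\xrightarrow{\ \Phi\ }\Rep_0(\cS_{\cC})
\xrightarrow{\ E\mapsto E_0\ }\Rep(H_{\cC})
\]
is the equivalence of affine Tannaka Duality, and the second arrow is an
equivalence by Lemma \ref{lem:descent}. Hence the first arrow is an
equivalence. In particular, $\Phi$ is essentially surjective. By (T1) and
Lemma \ref{lem:equivariant},
\[
\Hom_{\cC}(X,Y)\subset\Hom_{\Rep(\cS_{\cC})}(\Phi X,\Phi Y)
\]
are subbundles of $\Homgr(\omega X,\omega Y)$. We have just seen that they
have the same fiber over $0$. So they have the same rank, and they are
equal.

The converse was noted after Definition \ref{defn:pair}.
\end{proof}

\begin{rem}\label{rem:compare}
Theorem \ref{thm:recognition} contains \cite[Theorem 5.1]{RAF}. Condition
(T1) follows from the faithfulness of $\omega$ and hypothesis (2) there,
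(T2) consists of hypotheses (3) and (5), and (T3) is part of hypothesis
(6). We did not need to assume that the hom-objects are homogeneous, nor
that $\End(\mathbb I)=\Bbbk$.

The statement in \cite{RAF} calls $\omega$ and $\wo$ ``fully faithful''.
Since $\Rep(H)\to\Vect$ is full only for trivial $H$, we take the intended
condition to be ``faithful''; our theorem covers both readings. We also
take ``monoidal'' to include the symmetry, as in the theorem of \cite{DM}
invoked there. This is automatic if $\omega$ is fully faithful. Otherwise
it is necessary even for $A=0$, as vector spaces graded by a nonabelian
group show.
\end{rem}

We finish with the largest tannakian pair having $\omega$ full.

\begin{ej}[The universal extension]\label{ej:universal}
Let $f:E\to F$ be a morphism in $\HVB_0(A)$. The pairs $(u,v)$ of graded
endomorphisms of equal degree with $vf=fu$ form the kernel of a morphism of
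homogeneous bundles
\[
\Endgr(E)\oplus\Endgr(F)\longrightarrow\Homgr(E,F).
\]
This kernel is a subbundle of $\Endgr(E\oplus F)$ to which Lemma
\ref{lem:units} applies. So there are invertible pairs of every degree in
$A(\kb)$, and the kernel and cokernel of $f$ are homogeneous bundles. Hence
$\HVB_0(A)$ is abelian, and $(\HVBG(A),\id)$ is a tannakian pair.

By Theorem \ref{thm:recognition}, $\HVBG(A)$ is the category of
representations of an affine extension $1\to H_A\to G_A\to A\to0$. The
group $G_A$ is commutative, by condition (i) of Definition \ref{defn:aut}.
In degree zero we recover Brion's description of $\HVB_0(A)$ as the
category of representations of a commutative affine group scheme
\cite[Theorem 2.9]{Bri}.
\end{ej}

\end{document}
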